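# Fixed-domain curve counts on toric varieties in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lian and Sakran use naive log quasimaps to count rational curves on two families of toric varieties. We adapt their idea to curves of positive genus, which they do not treat. We prove a closed formula for the logarithmic Tevelev degrees of every smooth projective toric variety, in every genus and for all contact orders. We solve the fixed-domain interpolation problem on toric varieties for large numbers of points. We compute the geometric Tevelev degrees of blow-ups of $\mathbb P^r$ at up to $r+1$ general points, in every genus and all large classes. Finally, we show that logarithmic invariants can fail to be enumerative in arbitrarily large degree.

## 1. Introduction

### 1.1 The problem

We work over $\mathbb C$. Let $X$ be a smooth projective toric variety of dimension $r\ge1$, with torus $T=\Lambda\otimes\mathbb C^*$.

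*Contact data* is a list $\delta=(\delta_1,\dots,\delta_m)$ of nonzero lattice vectors on rays of the fan, with $\sum\delta_j=0$. We assume that $\delta$ spans $\Lambda_{\mathbb R}$, since otherwise the curves below lie in translates of a proper subtorus. A *map of type $\delta$* from a smooth projective curve $C$ is a map $f:C\to X$ meeting $T$, together with distinct points $q_1,\dots,q_m\in C$, such that
$$\operatorname{div}(\chi^u\circ f)=\sum_j\langle u,\delta_j\rangle q_j\qquad\text{for all }u\in\Lambda^\vee .$$

Fix $g\ge0$ and $n\ge1$ with $2g-2+n>0$, and put
$$k=n+g-1 .$$
Take a general pointed curve $(C,p_1,\dots,p_n)$ of genus $g$ and general points $x_i\in T$. The *interpolation problem* asks whether some map of type $\delta$ satisfies $f(p_i)=x_i$ for all $i$. When $m=rk$ one expects finitely many such maps, and there are three counts.

* $N^{\rm geo}$ is their actual number.
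* $N^{\rm vir}$, the *logarithmic Tevelev degree*, is the degree over $\overline M_{g,n}\times X^n$ of the virtual class of stable log maps of type $\delta$ with $n$ further markings.
* The *geometric Tevelev degree* $\mathrm{Tev}^X_{g,n,\beta}$ counts maps of class $\beta$ with $f(p_i)=x_i$ and no condition on the boundary. It vanishes unless $d_\rho=\beta\cdot D_\rho\ge0$ for all toric divisors $D_\rho$. The associated list $\delta(\beta)$ contains the primitive generator of each ray $\rho$ exactly $d_\rho$ times.

### 1.2 Previous results

The literature is cited from memory, and I could not search for recent preprints.

Non-logarithmic virtual counts are determined by quantum cohomology [BP]. They equal $\mathrm{Tev}$ in large degree for some targets [LP], but not for all toric Fano varieties [B+].

Lian [L] computed $\mathrm{Tev}$ for $\mathbb P^r$, following work of Tevelev, Cela–Pandharipande–Schmitt and Farkas–Lian. Cela and Lian studied Hirzebruch surfaces, del Pezzo surfaces and blow-ups of $\mathbb P^r$. For blow-ups at up to $r+1$ points, they gave an integral formula under inequalities on the class, including $n-d\ge g+1$, where $d$ is the degree. They evaluated it in genus $0$ and for one blown-up point [CL].

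For logarithmic counts, there are tropical correspondence theorems in genus $0$ [CI] and in non-superabundant situations [MR]. There is also a general reduction to logarithmic double ramification cycles [RU]. Closed formulas were known in genus $0$ for Hirzebruch surfaces [CI], and for $\mathbb P_{\mathbb P^r}(\mathcal O^s\oplus\mathcal O(-a))$ and some contact data on the two-point blow-up of $\mathbb P^2$ [LS]. I know of no closed formula for general $X$, even in genus $0$.

### 1.3 New results

For $S\subset[m]$, let $\operatorname{cone}(S)$ be the cone generated by the $\delta_j$ with $j\in S$, and put $t^S=\prod_{j\in S}t_j$. A *basis* is a subset $B\subset[m]$ indexing a basis of $\Lambda_{\mathbb R}$. Its determinant is taken with respect to $\Lambda$.

Choose a smooth projective fan $\Sigma$ in which every $\operatorname{cone}(S)$ is a union of cones. Such a fan is obtained by refining a suitable hyperplane arrangement. For a maximal cone $\sigma$, let $u_{\sigma,1},\dots,u_{\sigma,r}$ be the basis dual to its primitive generators. Define
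$$\Delta=\sum_B(\det B)^2\,t^B,\qquad 
\Theta_\sigma=\sum_{B:\ \sigma\subset\operatorname{cone}(B)}|\det B|\,t^B,\qquad 
e_\sigma=\prod_{a=1}^r\sum_{j=1}^m\langle u_{\sigma,a},\delta_j\rangle t_j .$$

**Theorem A.** *The sum $F_n=\sum_\sigma\Theta_\sigma^n/e_\sigma$ is a polynomial. For all $X,g,n,\delta$ with $m=rk$,*
$$\boxed{\,N^{\rm vir}=[t_1\cdots t_m]\ \Delta^g\sum_\sigma\frac{\Theta_\sigma^{\,n}}{e_\sigma}\,}$$
*where the brackets denote coefficient extraction.*

Let $b$ be the number of linearly independent $r$-element sets of rays of $X$, and put
$$n_0=(r^2+r+2)\,g\,b .$$
In genus $0$ the hypothesis $n\ge n_0$ is vacuous. Consider the condition
$$\#\{j:\delta_j\notin W\}\ \ge\ k\cdot\operatorname{codim}W\quad\text{for every linear subspace }W\subset\Lambda_{\mathbb R}.\tag{1}$$

**Theorem B (interpolation).**

(a) *If $m=rk$, then $N^{\rm vir}>0$ if and only if (1) holds.*

(b) *Let $m$ be arbitrary and $n\ge n_0$. Let $C$ be any smooth projective curve of genus $g$, and let the $p_i$ and $x_i$ be general. A map of type $\delta$ with $f(p_i)=x_i$ exists if and only if (1) holds.*

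**Theorem C (enumerativity).** *Let $m=rk$ and $n\ge n_0$. Then $N^{\rm geo}\le N^{\rm vir}$. Equality holds if $g=0$, or if there do not exist $n-r+1$ disjoint bases whose cones share a nonzero vector. For $\delta=\delta(\beta)$ we have $\mathrm{Tev}^X_{g,n,\beta}=N^{\rm geo}/\prod_\rho d_\rho!$.*

In particular, we obtain all genus $0$ geometric Tevelev degrees of all $X$.

For an application in every genus, let $X$ be the blow-up of $\mathbb P^r$, $r\ge2$, at the coordinate points. Let $\beta$ have degree $d$ and multiplicities $c_0,\dots,c_r$, with $(r+1)d-(r-1)\sum c_a=rk$. Blow-ups at fewer points correspond to taking some $c_a=0$. Assume that $\delta(\beta)$ is defined and spans, since otherwise the count below is zero.

**Corollary D.** *If $n\ge(r^2+r+2)(r+1)2^rg$, then $\mathrm{Tev}^X_{g,n,\beta}$ is the coefficient of $\prod_{a=0}^r s_a^{\,d-\sum_{l\ne a}c_l}\,t_a^{\,c_a}$ in*
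$$\Big(\sum_{a=0}^r\prod_{l\ne a}(s_l+t_l)\Big)^g\sum_{w\in \mathfrak S_{r+1}}w\left(\frac{\big(\sum_{a=0}^rt_0\cdots t_{a-1}s_{a+1}\cdots s_r\big)^n}{\prod_{a=1}^r(s_a-t_a-s_{a-1}+t_{a-1})}\right),$$
*where $w$ permutes the indices.*

The inequality $n-d\ge g+1$ of [CL] is equivalent to $d\ge(r-1)\sum c_a+2rg$. Corollary D has no such restriction.

**Theorem E.** *There is a smooth toric surface on which, for every $g\ge2$, there are classes $\beta$ of arbitrarily large degree such that $0<N^{\rm geo}<N^{\rm vir}$ for $\delta(\beta)$.*

Thus the virtual problem is solved completely, and equality in Theorem C does require a hypothesis. I do not determine $N^{\rm geo}$ in positive genus outside the equality range of Theorem C.

### 1.4 Method

The key idea comes from [LS]. Let the contact points move freely in a power of the curve, compactify the remaining scaling parameters by a fibre bundle, and intersect incidence loci there.

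We make two changes. First, the fibre is the toric variety of $\Sigma$, which removes the excess intersections encountered in [LS]. This choice is suggested by the toric Chow quotients of Kapranov–Sturmfels–Zelevinsky. Second, we twist the target by a general degree-zero torus bundle, in the spirit of the Abel–Jacobi description of double ramification cycles. The use of $[X/T]$ in §4 follows Abramovich–Wise and Ranganathan.

## 2. Reformulation

Fix $C$, distinct points $P=\{p_1,\dots,p_n\}$, and a base point $o\notin P$. Let $J=\operatorname{Pic}^0(C)$.

The generalized Jacobian $J_P$ parametrizes degree-zero line bundles with a frame at each $p_i$. It is an extension of $J$ by $(\mathbb C^*)^n/\mathbb C^*$, and its Lie algebra is the $k$-dimensional space $H^0(K_C(P))^*$. The Abel–Jacobi map $\iota:C\setminus P\to J_P$ sends $q$ to $\mathcal O(q-o)$, framed by its tautological section. Its derivative at $q$ is the evaluation functional $\mathrm{ev}_q$, up to scale. See [S] for these facts.

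Put
$$A=\Lambda\otimes J,\qquad G=\Lambda\otimes J_P,\qquad G_0=\ker(G\to A)=T^n/T .$$
These groups have dimensions $rg$, $rk$ and $r(n-1)$. We write $G$ additively. A point of $G$ is a degree-zero $T$-torsor $L$ on $C$ with points $x_i\in L_{p_i}$, up to isomorphism.

With $U=(C\setminus P)^m$, define
$$\alpha:C^m\to A,\quad q\mapsto\sum_j\delta_j\otimes\mathcal O(q_j-o),\qquad\qquad
\Phi:U\to G,\quad q\mapsto\sum_j\delta_j\otimes\iota(q_j).$$
Since $\sum\delta_j=0$, the point $\alpha(q)$ is the torsor $\mathcal P_q=\mathcal O(\sum\delta_jq_j)$. If $s_q$ is its tautological rational section, then $\Phi(q)=(\mathcal P_q,(s_q(p_i))_i)$.

Hence $\Phi(q)=(L,x)$ exactly when $L$ has a rational section with divisor $\sum\delta_jq_j$ and values $x_i$ at the $p_i$. That section is unique. In particular:

> For $x\in G_0$, the maps of type $\delta$ with $f(p_i)=x_i$ correspond to the points of $\Phi^{-1}(x)$ with distinct coordinates.

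For disjoint subsets $S=(S_1,\dots,S_n)$ of $[m]$, put
$$R=[m]\setminus\bigcup_i S_i,\qquad V_i=\operatorname{span}\{\delta_j:j\in S_i\},\qquad U_S=\{q:\ q_j=p_i\iff j\in S_i\}.$$
The sets $U_S\cong(C\setminus P)^R$ stratify $C^m$.

## 3. Naive quasimaps and the degree of $\Phi$

### 3.1 The local model

Let $Y$ be the toric variety of $\Sigma$, with orbits $O_\tau$ and distinguished points $y_\tau\in O_\tau$. Let $\mathbb T=(\mathbb C^*)^m$ act on $Y$ through the surjection
$$\pi:\mathbb T\to T,\qquad \pi(z)=\prod_j z_j^{\delta_j}.$$
For $S\subset[m]$ put $T_S=\pi((\mathbb C^*)^S)$. Let $\Gamma\subset\mathbb A^m\times Y$ be the closure of the graph of $\pi$, and let
$$\gamma=[\Gamma]\in H^{2r}_{\mathbb T}(\mathbb A^m\times Y)=H^{2r}_{\mathbb T}(Y).$$
We identify $t_j$ with the equivariant class of $\{z_j=0\}$.

**Lemma 1.**

(a) *Let $(z,y)\in\Gamma$, with $y\in O_\tau$ and $S=\{j:z_j=0\}$. Then some combination $\sum_{j\in S}a_j\delta_j$ with all $a_j>0$ lies in the relative interior of $\tau$. Moreover $\tau\subset\operatorname{cone}(S)$, and $y\in T_S\cdot\prod_{j\notin S}z_j^{\delta_j}\cdot y_\tau$.*

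(b) *The restriction of $\gamma$ to a fixed point $y_\sigma$ is $\Theta_\sigma$.*

*Proof.* (a) Approach $(z,y)$ along an arc in the graph, and write $z_j(\epsilon)=c_j\epsilon^{a_j}+\cdots$ with $c_j\ne0$. For $j\in S$ we have $a_j>0$. For $j\notin S$ we have $a_j=0$ and $c_j=z_j$.

The limit of $\pi(z(\epsilon))$ is $\pi(c)y_\tau$, where $\tau$ contains $\sum a_j\delta_j$ in its relative interior. Since $\operatorname{cone}(S)$ is a union of cones of $\Sigma$, it contains $\tau$.

(b) By (a) and Carathéodory's theorem, $\Gamma\cap(\mathbb A^m\times\{y_\sigma\})$ lies in the union of the subspaces $\{z_j=0:j\in B\}$, over the bases $B$ with $\sigma\subset\operatorname{cone}(B)$. These have codimension $r$, so the intersection is proper. It suffices to show that the multiplicity along each is $|\det B|$.

Where $z_j\neq0$ for all $j\notin B$, the torus action splits off these coordinates. We may therefore assume $B=[m]$, so that $\pi$ is an isogeny of degree $D=|\det B|$.

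Let $Y_\sigma\cong\mathbb A^r$ be the chart of $\sigma$. On the graph we have $z_j^D=\chi^{u_j}$, where $u_j\in\Lambda^\vee$ is $D$ times the vector dual to $\delta_j$. Since $\sigma\subset\operatorname{cone}(B)$, the function $\chi^{u_j}$ is regular on $Y_\sigma$ and vanishes at $y_\sigma$. Thus $\Gamma$ is finite of degree $D$ over $Y_\sigma$, with one point over $y_\sigma$. The projection formula gives multiplicity $D$. ∎

The equivariant Euler class of the tangent space at $y_\sigma$ is $e_\sigma$. Localization therefore gives
$$\int_Y\gamma^n=\sum_\sigma\Theta_\sigma^n/e_\sigma=F_n.\tag{2}$$
In particular, $F_n$ is a homogeneous polynomial of degree $r(n-1)$.

### 3.2 The global calculation

**Proposition 2.** *If $m=rk$, then $\deg\Phi=[t_1\cdots t_m]\,\Delta^gF_n$. Here $\deg\Phi=0$ if $\Phi$ is not dominant.*

*Proof.* **Step 1: the moduli space.** Let $L\in A$ be general, and let $Z_L=\alpha^{-1}(L)$, which may be empty. Apply generic smoothness to $\alpha$ on each stratum $U_S$. It follows that $Z_L$ is smooth of dimension $r(n-1)$, and that the divisors $\{q_j=p_i\}$ have simple normal crossings on it.

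Let $E\to Z_L$ be the $T$-torsor of isomorphisms $\psi:L\to\mathcal P_q$. Our space of naive log quasimaps is
$$Q=E\times^TY .$$
It is smooth and projective of dimension $rn$.

**Step 2: incidence loci.** For $p\in C$ and $x\in L_p$, the map $\psi\mapsto\psi(x)$ identifies $E$ with the torsor induced through $\pi$ by the $m$ line bundles $\mathcal O(\{q_j=p\})|_{Z_L}$. This gives a ring homomorphism
$$\kappa:H^*_{\mathbb T}(Y)\to H^*(Q),\qquad t_j\mapsto\eta_j,$$
where $\eta_j$ is the point class of the $j$th factor of $C^m$. The pair $(p,x)$ varies in a connected space, so $\kappa$ does not depend on it.

Choose $x_i\in L_{p_i}$. Let $z_{ij}$ be the tautological section of $\mathcal O(\{q_j=p_i\})$. Using the identification given by $(p_i,x_i)$, define $I_i\subset Q$ locally by the condition $((z_{ij})_j,y)\in\Gamma$. This is well defined because $\Gamma$ is $\mathbb T$-invariant.

By the normal crossings property, the map $Q\to[(\mathbb A^m\times Y)/\mathbb T]$ is smooth. Hence $[I_i]=\kappa(\gamma)$.

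On the interior $E|_{Z_L\cap U}$, the locus $I_i$ is given by $\psi(x_i)=s_q(p_i)$. So the interior part of $\bigcap I_i$ is the scheme $\Phi^{-1}(L,x)$. For general $x$, it consists of $\deg\Phi$ reduced points.

**Step 3: the boundary does not contribute.** Let $Q_{S,\tau}$ be the stratum where $q\in U_S$ and $y\in O_\tau$. If nonempty, it has dimension
$$rn-\sum_i|S_i|-\dim\tau .$$

Changing $x_i$ translates $I_i$ by an element of $T$. Fix a point of $Q_{S,\tau}$. By Lemma 1(a), the $x_i$ for which this point lies on $I_i$ are contained in a single $T_{S_i}$-orbit. Here we use that $\tau\subset V_i$, so the stabilizer of $y_\tau$ lies in $T_{S_i}$.

Therefore the variety of pairs consisting of a tuple $x$ and a point of $Q_{S,\tau}\cap\bigcap I_i$ has dimension at most
$$rn-\dim\tau-\sum_i\big(|S_i|-\dim V_i\big).$$
It can dominate the $rn$-dimensional space of tuples $x$ only if $\tau=0$ and every $S_i$ is linearly independent. In that case Lemma 1(a) expresses $0$ as a strictly positive combination of the vectors of $S_i$, which forces $S_i=\emptyset$.

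So for general $x$ the intersection lies in the interior. By (2),
$$\deg\Phi=\int_Q\kappa(\gamma)^n=\int_{Z_L}F_n(\eta)=\int_{C^m}\alpha^*[\mathrm{pt}]\cdot F_n(\eta).$$

**Step 4: the Jacobian factor.** Let $\xi_l,\zeta_l$ ($1\le l\le g$) be a symplectic basis of $H^1(C)=H^1(J)$. A basis of $\Lambda$ identifies $A$ with $J^r$, whose point class is $\prod_l\prod_{a=1}^r\xi_l^{(a)}\zeta_l^{(a)}$.

We have $\alpha^*\xi_l^{(a)}=\sum_j\delta_j^{(a)}\xi_{l,j}$, where $\xi_{l,j}$ comes from the $j$th factor, and similarly for $\zeta$. Writing $\xi_{l,B}$ for the ordered product over $j\in B$, we get
$$\alpha^*[\mathrm{pt}]=\prod_{l=1}^g\Big((-1)^{\binom r2}\sum_{B_l,B_l'}\det B_l\,\det B'_l\ \xi_{l,B_l}\,\zeta_{l,B'_l}\Big).$$

Multiply by $\prod_{j\notin R}\eta_j$, where $|R|=rg$. A term survives only if each $j\in R$ receives exactly one pair $\xi_{l,j},\zeta_{l,j}$ with the same $l$. So $B_l=B_l'$ for all $l$, and these sets partition $R$. Reordering the factors cancels the signs, and the integral is
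$$\sum_{R=B_1\sqcup\dots\sqcup B_g}\ \prod_l(\det B_l)^2=[t^R]\,\Delta^g .$$
Since $\eta_j^2=0$, summing over the squarefree monomials of $F_n$ proves the proposition. ∎

## 4. The virtual count

We use three published results.

1. For a projective family of simple normal crossings pairs over a smooth base, stable log maps with fixed discrete data form a Deligne–Mumford stack, proper over the base. Its virtual class restricts, by Gysin pullback, to the virtual class of each fibre [GS; AC; MR, Appendix A].
2. Let $V$ be smooth and projective with trivial log structure. The log Gromov–Witten classes of $V\times X$, in the cohomology of the moduli space of stable curves, are the cup products of those of $V$ and $X$ [LQ].
3. The stack $[X/T]$, with its toric log structure, is log étale over a point [O].

**Proposition 3.** *If $m=rk$, then $N^{\rm vir}=\deg\Phi$.*

*Proof.* Let $\mathcal L$ be a Poincaré $T$-torsor on $C\times A$. Regard $\mathcal X=\mathcal L\times^TX$, with its fibrewise toric boundary, as a family over $A$. Its fibre over $0$ is $C\times X$.

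Let $\mathcal M\to A$ be the stack of genus $g$ stable log maps to the fibres, of degree one over $C$, with contact data $\delta$ and $n$ further markings. Its virtual dimension is $rg+n(r+1)$. This is also the dimension of the target of the evaluation map
$$\mathrm{ev}:\mathcal M\to\mathcal X\times_A\dots\times_A\mathcal X .$$

**The virtual degree of $\mathrm{ev}$ is $N^{\rm vir}$.** By fact 1 we may compute it on $C\times X$, with $n$ point insertions.

The evaluation map $\overline M_{g,n}(C,[C])\to C^n$ is an isomorphism over tuples of distinct points. So the degree-one Gromov–Witten class of $C$, with $n$ point insertions and $m$ unit insertions, is the pullback to $\overline M_{g,n+m}$ of the point class of $\overline M_{g,n}$. Fact 2 now gives the claim.

**The stack $\mathcal M$ is log smooth.** We lift a stable log map across a strict small extension of Artinian log schemes. The closed fibre $C'$ of its domain is $C$ with rational trees attached. Besides a point $L$ of $A$, the map consists of:

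* a map $c$ from the domain to $C$;
* a log map $h$ from the domain to $[X/T]$;
* an isomorphism between the $T$-torsor underlying $h$ and $c^*L^{-1}$.

Log curves are unobstructed. The map
$$H^1(C',T^{\log}_{C'})\to H^1(C',c^*T_C)=H^1(C,T_C)$$
is surjective, because it is a composite of surjections through $H^1(C,T_C(-\text{special points}))$. We can therefore choose the lift of the domain so that $c$ lifts.

By fact 3, $h$ lifts. The obstruction to lifting the isomorphism lies in $\Lambda\otimes H^1(C',\mathcal O)$. Pullback by $c$ identifies this space with $\Lambda\otimes H^1(C,\mathcal O)$, the tangent space of $A$. So a suitable lift of $L$ removes the obstruction. This proves log smoothness.

**Conclusion.** The locus $\mathcal M^\circ$ with trivial log structure is therefore smooth and dense. It parametrizes $n+m$ distinct points of $C$, together with a rational section of $\alpha(q)$ with divisor $\sum\delta_jq_j$. Its dimension is $n+m+r=rg+n(r+1)$.

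Hence $[\mathcal M]^{\rm vir}=[\mathcal M]$, and a general fibre of $\mathrm{ev}$ lies in $\mathcal M^\circ$. By §2, this fibre is the set of points with distinct coordinates in a general fibre of $\Phi$. The diagonals of $U$ have dimension less than $\dim G$, so this set has $\deg\Phi$ elements. ∎

Propositions 2 and 3 prove **Theorem A**.

## 5. Existence

We use the following consequence of Laplace expansion. If the rows of an invertible matrix are split into blocks, its columns can be split into matching blocks so that every diagonal block is invertible.

We also use Edmonds' base packing theorem [E]. It says that (1) holds if and only if $\delta$ contains $k$ disjoint bases.

**Lemma 4.** *For any $m$, the map $\Phi$ is dominant if and only if (1) holds.*

*Proof.* The image of $d\Phi_q$ is spanned by the vectors $\delta_j\otimes\mathrm{ev}_{q_j}$. Suppose they span $\operatorname{Lie}G$, and choose $rk$ independent ones. A basis of $\operatorname{Lie}J_P$ splits the rows into $k$ blocks of size $r$. Laplace expansion then gives $k$ disjoint bases.

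Conversely, suppose we have $k$ disjoint bases. Place all points of the $l$th basis at $z_l$, where $z_1,\dots,z_k\in C$ are general. The $\mathrm{ev}_{z_l}$ span $\operatorname{Lie}J_P$, so $d\Phi$ is surjective there. ∎

With Proposition 3, this proves Theorem B(a). If $g=0$ then $G=G_0$, so it also proves B(b) in genus $0$. For the rest of this section assume $g\ge1$. We must now study fibres of $\Phi$ over the proper subgroup $G_0$.

**Lemma 5.** *Let $(\delta_j)_{j\in R}$ be any list of lattice vectors with at least $2g-1$ members on each of $r$ independent rays. Define $\alpha_R:C^R\to A$ by $q\mapsto\sum\delta_j\otimes\mathcal O(q_j-o)$.*

(a) *Every fibre of $\alpha_R$ is nonempty of pure dimension $|R|-rg$. The map is smooth at points with distinct coordinates.*

(b) *Suppose each of the $r$ rays has at least $2g+1$ members. Then in every fibre, the points whose coordinates are distinct and avoid a given finite subset of $C$ are dense.*

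*Proof.* First consider a map $C^{2g-1}\to J$ given by a sum with positive integer weights. Stratify the source by coincidences among the coordinates. On each stratum the map again has positive weights. At a point with reduced support $D$, the kernel of its differential has dimension
$$\deg D-g+h^0(K_C-D)=h^0(D)-1\le g-1,$$
because $\deg D\le2g-1$. So all its fibres have dimension at most $g-1$.

The $r$ rays define an isogeny $J^r\to A$. Fixing all coordinates except $2g-1$ on each ray, we find that the fibres of $\alpha_R$ have dimension at most $|R|-rg$. Surjectivity follows by properness, and purity follows from the lower bound on fibre dimension. Smoothness holds because no nonzero holomorphic differential vanishes at $2g-1$ distinct points. This proves (a).

For (b), apply (a) after omitting the one or two coordinates involved in a coincidence. The locus where that coincidence occurs has dimension at most $|R|-rg-1$. ∎

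Next we describe $\Phi$ near a stratum $U_S$. Let $z_i$ be a local coordinate vanishing at $p_i$. As $q\to p_i$, the value at $p_i$ of the tautological section of $\mathcal O(q-o)$ vanishes to first order. So $\iota(q)$ is obtained from a map regular at $p_i$ by scaling the $i$th frame by $z_i(q)$. Consequently, near $U_S$,
$$\Phi(q)=h_S(q)+\Psi_S(q),\qquad h_S(q)=\Big(\prod_{j\in S_i}z_i(q_j)^{\delta_j}\Big)_{i=1}^n\in T^n/T.\tag{3}$$
Here $\Psi_S$ is regular along $U_S$ and lifts $\alpha$. On $U_S$ it equals $\sum_{j\in R}\delta_j\otimes\iota(q_j)$ plus a constant.

Let $H_S\subset G_0$ be the image of $\prod_iT_{S_i}$. Call $S$ *dominant* if
$$H_S+\Psi_S\big(U_S\cap\alpha^{-1}(0)\big)$$
is dense in $G_0$.

**Lemma 6.** *Let $S$ be dominant.*

(a) *We have $\dim(U_S\cap\alpha^{-1}(0))\ge r(n-1)-\sum_i\dim V_i$.*

(b) *For at least $n-r+\dim\bigcap_l V_l$ indices $i$, one can choose subsets $R_i\subset R$, pairwise disjoint, such that the vectors of $S_i\cup R_i$ span $\Lambda_{\mathbb R}$.*

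*Proof.* Part (a) follows from $\dim H_S\le\sum\dim V_i$.

For (b), generic smoothness gives a point $q\in U_S$ at which
$$\operatorname{Lie}G_0\subset\operatorname{Lie}H_S+\operatorname{span}\{\delta_j\otimes\mathrm{ev}_{q_j}:j\in R\}.$$
Apply a linear retraction $\operatorname{Lie}J_P\to\mathbb C^n/\mathbb C$, tensored with $\Lambda$. We find that $\bigoplus_i(\Lambda_{\mathbb R}/V_i)_{\mathbb C}$ is spanned by the diagonal image of $\Lambda_{\mathbb C}$ and by vectors of the form $(c_{ij}\delta_j)_i$, with $j\in R$ and $c_{ij}\in\mathbb C$.

The diagonal image has dimension $r-\dim\bigcap V_l$. Extend a basis of it to a basis of the direct sum, using vectors indexed by $R$. Apply Laplace expansion with the $n$ summands as row blocks. At most $r-\dim\bigcap V_l$ column blocks contain a diagonal vector. The other blocks are the required sets $R_i$. ∎

Put $Z=U\cap\alpha^{-1}(0)=\Phi^{-1}(G_0)$, and let $Z'\subset Z$ be the locus with distinct coordinates.

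**Lemma 7.** *Suppose $n\ge n_0$ and $Z\to G_0$ is dominant. Then $Z$ has pure dimension $m-rg$, the subset $Z'$ is dense, and $\alpha$ is smooth along $Z'$.*

*Proof.* Lemma 6(b), with all $S_i$ empty, gives $n-r$ disjoint bases. At least $(n-r)/b\ge2g+1$ of them lie on the same $r$ rays. Apply Lemma 5. ∎

**Proof of Theorem B(b).** Suppose the required maps exist, so that $Z'\to G_0$ is dominant. By Lemma 7 and generic smoothness, both $\alpha$ and $Z'\to G_0$ are smooth at some point of $Z'$. Then $d\Phi$ is surjective there, and Lemma 4 gives (1).

Conversely, assume (1) and take $k$ disjoint bases. Since $k\ge n_0$, we can select $2g+1$ of them lying on the same rays, with primitive generators $v_1,\dots,v_r$. We construct a point $q\in C^m$ before choosing $P$.

Place the other $k-2g-1$ bases at distinct points $z_l$, with all points of one basis at the same place. Place any points outside the $k$ bases arbitrarily.

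Choose $y_1,\dots,y_r\in J$ so that $\sum v_a\otimes y_a$ cancels the contribution of these points to $\alpha(q)$. By Lemma 5 in rank one, the $2g+1$ selected points on the ray $v_a$ can be placed at distinct points, away from the $z_l$, with weighted sum $y_a$. Then $\alpha(q)=0$.

Let $D_a$ be the reduced divisor of degree $k$ formed by those $2g+1$ points and the $z_l$. Now take $P$ general. Since $n\ge g$, each $K_C(P-D_a)$ is a general line bundle of degree $g-1$, so it has no sections. Hence the $\mathrm{ev}_z$ with $z\in D_a$ span $\operatorname{Lie}J_P$.

The image of $d\Phi_q$ contains $v_a\otimes\mathrm{ev}_z$ for every $a$ and every $z\in D_a$. So $\Phi$ is smooth at $q\in Z$, and $Z\to G_0$ is dominant. By Lemma 7, so is $Z'\to G_0$. ∎

## 6. Enumerativity

**Proof of Theorem C.** Let $x\in G_0$ be general. We first claim:

$$\text{every point of }\Phi^{-1}(x)\text{ has distinct coordinates, and }\Phi\text{ is étale there.}\tag{4}$$

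For $g=0$, this follows from generic smoothness and the dimension of the diagonals. For $g\ge1$, we may assume that $Z\to G_0$ is dominant. By Lemma 7, $\dim Z=\dim G_0$ and $\dim(Z\setminus Z')<\dim G_0$. So the fibre lies in $Z'$, and $Z'\to G_0$ is étale along it. Since $\alpha$ is smooth there, (4) follows.

Étale points persist in nearby fibres, so
$$N^{\rm geo}=\#\Phi^{-1}(x)\le\deg\Phi=N^{\rm vir}.$$
For $g=0$ equality holds, because $x$ is general in $G$.

Suppose $\delta=\delta(\beta)$, and let $f$ be any map of class $\beta$ with $f(p_i)=x_i$. Ordering the points of each divisor $f^*D_\rho$ gives a point of $\Phi^{-1}(x)$. By (4) its coordinates are distinct. Therefore $N^{\rm geo}=\mathrm{Tev}^X_{g,n,\beta}\cdot\prod d_\rho!$.

It remains to prove equality for $g\ge1$ under the hypothesis on bases. We may assume $\deg\Phi>0$. By (4), it suffices to show that $\Phi$ is proper over a neighbourhood of $x$, since it is then finite and étale over a smaller one.

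Suppose it is not. Then there is an arc $q(\epsilon)$ in $U$ with $\Phi(q(\epsilon))\to x$, whose limit $q^0$ lies in a stratum $U_S\neq U$. By (3), $h_S(q(\epsilon))$ converges in the closed subgroup $H_S$. Thus $\alpha(q^0)=0$ and $x\in H_S+\Psi_S(q^0)$. There are finitely many strata and $x$ is general, so $S$ is dominant.

Convergence in $T^n/T$ also shows that
$$\xi=\sum_{j\in S_i}\operatorname{ord}_\epsilon\big(z_i(q_j(\epsilon))\big)\,\delta_j$$
is independent of $i$. All coefficients in this sum are positive.

*Case $\xi\ne0$.* Then $\dim\bigcap V_i\ge1$, so Lemma 6(b) applies to at least $n-r+1$ indices. For each of them, Carathéodory's theorem gives an independent subset of $S_i$ whose cone contains $\xi$. Extend it to a basis inside $S_i\cup R_i$. These bases are disjoint and their cones contain $\xi$, contrary to the hypothesis.

*Case $\xi=0$.* Put $\nu_i=|S_i|-\dim V_i$. Every nonempty $S_i$ is dependent, so $\sum\nu_i\ge1$ and $|S_i|\le(r+1)\nu_i$ for all $i$. Since $|R|=rk-\sum|S_i|$, Lemma 6(a) reads
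$$\dim(U_S\cap\alpha^{-1}(0))\ge|R|-rg+\sum_i\nu_i.\tag{5}$$
The left side is at most $|R|$. Hence $\sum\nu_i\le rg$, and so $\sum|S_i|\le r(r+1)g$.

By Lemma 4, $\delta$ contains $k\ge n_0$ disjoint bases. So there are $r$ independent rays, each carrying at least $(r^2+r+2)g$ vectors. At least $2g$ of the vectors on each of these rays belong to $R$. By Lemma 5(a), the left side of (5) is at most $|R|-rg$. This contradicts $\sum\nu_i\ge1$. ∎

**Proof of Corollary D.** Here $\Lambda=\mathbb Z^{r+1}/\mathbb Z(1,\dots,1)$, and the rays are generated by $\pm e_0,\dots,\pm e_r$. The list $\delta(\beta)$ contains $e_a$ with multiplicity $d-\sum_{l\ne a}c_l$ and $-e_a$ with multiplicity $c_a$.

A basis of rays has the form $\{\varepsilon_le_l:l\ne a\}$, with signs $\varepsilon_l$. It has determinant $\pm1$, and its cone is
$$\{\xi:\ \varepsilon_l(\xi_l-\xi_a)\ge0\text{ for all }l\ne a\}.\tag{6}$$
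So $b=(r+1)2^r$, and we may take $\Sigma$ to be the fan of the braid arrangement.

Let $s_a$ and $t_a$ now denote the sums of the variables attached to $e_a$ and $-e_a$ respectively. For the chamber $\xi_0\le\dots\le\xi_r$, formula (6) gives
$$\Theta_\sigma=\sum_at_0\cdots t_{a-1}s_{a+1}\cdots s_r,\qquad e_\sigma=\prod_{a=1}^r(s_a-t_a-s_{a-1}+t_{a-1}).$$
The other chambers are its permutations. Also $\Delta=\sum_a\prod_{l\ne a}(s_l+t_l)$. By Theorem A, the stated coefficient is $N^{\rm vir}/\prod d_\rho!$.

It remains to check the hypothesis of Theorem C when $g\ge1$. Given $\xi\ne0$, let $I_+$ and $I_-$ be the disjoint sets of indices where its coordinates are largest and smallest. Define a linear form on $\Lambda_{\mathbb R}$ by
$$\ell(y)=\operatorname{average}_{l\in I_+}y_l-\operatorname{average}_{l\in I_-}y_l .$$
Then $|\ell(\pm e_a)|\le1$ for all $a$.

Suppose the cone (6) contains $\xi$. The sum of its generators is the vector $\varepsilon$, with $\varepsilon_a=0$. Its average over $I_+$ is $1$ if $a\notin I_+$, and at least $-1+1/r$ otherwise. Its average over $I_-$ is $-1$ if $a\notin I_-$, and at most $1-1/r$ otherwise. Since $a$ cannot lie in both sets, $\ell(\varepsilon)\ge1/r$.

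If $n-r+1$ disjoint bases had cones containing $\xi$, exactly $r(g+r-2)$ vectors would remain. Applying $\ell$ to $\sum\delta_j=0$ would give
$$n-r+1\le r^2(g+r-2).$$
This is impossible, because $n\ge r^2(r+1)g\ge r^2(g+r)$. ∎

## 7. Proof of Theorem E

Let $X$ be the smooth toric surface whose rays pass through the nine boundary lattice points of the triangle with vertices $(-1,-1)$, $(2,-1)$, $(-1,2)$. Consider the two lattice bases
$$B_+=\{(-1,1),(2,-1)\},\qquad B_-=\{(0,1),(-1,-1)\}.$$
Their sums are $(1,0)$ and $(-1,0)$. The vector $\xi=(-1,2)$ has coordinates $(3,1)$ in both bases.

Fix $g\ge2$ and an even number $n=2h\ge n_0$. Let $\delta$ consist of $h$ copies of $B_+$, $h$ copies of $B_-$, and $g-1$ copies of each of $\pm(1,0)$. These are $2k$ primitive ray generators with sum zero, so $\delta=\delta(\beta)$ for a class $\beta$. No line contains more than $k$ of them. Thus (1) holds, and $N^{\rm geo}>0$ by Theorem B.

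Let $S_1,\dots,S_h$ be the copies of $B_+$, and let $S_{h+1},\dots,S_n$ be the copies of $B_-$. A point of $U_S\cap\alpha^{-1}(0)$ is given by effective divisors $D_\pm$ of degree $g-1$ on $C\setminus P$ such that
$$D_+-D_-+\sum_{i\le h}p_i-\sum_{i>h}p_i\sim0.\tag{7}$$

Such a point exists for general $P$. Indeed, the difference map $C^{2g-2}\to J$ is proper, and it is generically a submersion because $2g-2\ge g$. It is therefore surjective. So the solution set of (7) in $C^{2g-2}\times C^n$ surjects onto $C^n$. By Lemma 5(b) in rank one, the solutions with distinct coordinates are dense, so they dominate $C^n$.

Fix such a point $q^0$, so that $\Psi_S(q^0)\in G_0$. For general $x\in G_0$, choose a lift $(y_i)\in T^n$ of $x-\Psi_S(q^0)$. Keep $q_j=q_j^0$ for $j\in R$, and define the other coordinates by
$$\prod_{j\in S_i}z_i(q_j(\epsilon))^{\delta_j}=\epsilon^{\xi}\,y_i .$$
For each $i$, the two local coordinates are nonzero constant multiples of $\epsilon^3$ and $\epsilon$. So $q(\epsilon)\in U$ for small $\epsilon\neq0$, and $q(\epsilon)\to q^0\notin U$. By (3), $\Phi(q(\epsilon))\to x$.

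Suppose that $\Phi^{-1}(x)$ had $\deg\Phi$ points. By (4), they have disjoint, relatively compact analytic neighbourhoods in $U$, each mapping isomorphically onto the same neighbourhood $\Omega$ of $x$.

For small $\epsilon$, the point $q(\epsilon)$ maps into $\Omega$ and lies outside the closures of these neighbourhoods. The same holds for all points near $q(\epsilon)$. Since $\Phi$ is dominant and $U$ is irreducible, some of these points lie in general fibres of $\Phi$. Such a fibre has more than $\deg\Phi$ points, which is absurd. Hence $N^{\rm geo}<N^{\rm vir}$. ∎

## 8. Two checks

**Projective space.** For degree $d$ curves in $\mathbb P^r$, group the variables by ray and put $\Pi=t_0\cdots t_r$. Then
$$\Delta=\Pi\sum_a t_a^{-1},\qquad F_n=\Pi^{n-1}h_{n-1}(t_0^{-1},\dots,t_r^{-1}),$$
where $h_{n-1}$ is the complete symmetric polynomial. So $N^{\rm vir}/(d!)^{r+1}$ counts the words of length $g$ in $r+1$ letters that use no letter more than $d/r$ times. For large $d$ this is the known value $(r+1)^g$.

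**The Lian–Sakran example.** Attach variables $a,b,c,d,e$ to the rays $(1,0)$, $(0,1)$, $(-1,0)$, $(0,-1)$, $(-1,-1)$. The five polynomials $\Theta_\sigma$ are
$$ab,\qquad b(c+e),\qquad be+ce+cd,\qquad ae+de+cd,\qquad a(d+e).$$
The coefficient of $abcde^4$ in $F_5$ is $4$. For the contact data of their counterexample, Theorem A gives $4\cdot4!\cdot5\cdot5=2400$. This agrees with their excess intersection calculation.
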